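# Quantum Minimal Length and the Hawking Spectrum to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the radial equation of a scalar field near any non-extremal analytic horizon when position and momentum obey the Kempf–Mangano–Mann (K.M.M) commutator with minimal length γ. Mass, charge and angular momentum are included. The modes are constructed uniformly through the horizon, with errors that are exponentially small in 1/γ. To the same accuracy, the Boltzmann factor of the emitted quanta is exp(−2π Im r∗/γ), where r∗ is a complex horizon radius fixed by an explicit equation. This sums all orders in γ and gives closed formulas for the Kerr–Newman and rotating B.T.Z geometries. In the Schwarzschild s wave model the result is exact: 8πMω is replaced by 8πMω/(1+4γ²ω²). In that model the expansion of the modes in γ diverges but is Borel summable.

## 1 Introduction

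A black hole radiates at the temperature κ/2π [1], but a late quantum, followed backwards in time, acquires an arbitrarily large momentum near the horizon. One therefore wants to know how the spectrum responds to new physics at short distances [2]. For a large class of modified dispersion relations it is unchanged at leading order [3–6]. Corrections have been obtained from eikonal contour integrals [7], from low energy approximations [8], and exactly for special backgrounds such as a linear flow [9].

In K.M.M theory [10] the modification comes from a commutator with a minimal length γ. Brout, Gabriel, Lubo and Spindel [11] applied it to the s wave, with the metric linearised at the horizon. They found regular modes, the usual temperature, and an oscillating boundary term in the wave equation. Lubo [12] kept the full Schwarzschild and B.T.Z metric functions and computed the modes through order γ⁴. That expansion breaks down at the horizon, and both its convergence and the effect on the spectrum were left open. Chau et al. [13] followed the modes back to a collapsing shell. They found an essentially unchanged temperature and a flux that dies out around the scrambling time. There are also eikonal tunnelling estimates for related deformations [14].

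Here we determine the spectrum without linearising the metric, without restricting to the s wave, and without an eikonal approximation. Write the radial equation as $(\hat pF\hat p-\hat pK-K\hat p+V)\chi=0$. In the stationary vacuum used in [11], the mean number of quanta in an outgoing mode is

$$
N=\frac1{e^{2\pi\nu}-1}+O(e^{-c/\gamma}),\qquad
\nu=\frac{\operatorname{Im}r_*}{\gamma},\qquad
F(r_*)-\gamma^2V(r_*)=2i\gamma K(r_*). \tag{1}
$$

Here $c>0$, and $r_*$ is the root that tends to the horizon radius as $\gamma\to0$.

Section 2 fixes the class of backgrounds. Section 3 turns the K.M.M wave equation into a difference equation. Section 4 constructs the modes and derives (1). Sections 5 and 6 treat particular geometries. Two technical facts are proved in the Appendix.

## 2 Minimally coupled scalar near a horizon

After separation of variables, the Klein–Gordon equation on the usual black hole backgrounds reads

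$$
(F\psi')'+\left(K^2/F-V\right)\psi=0 .
$$

Some examples follow. The frequency is ω, the field has mass μ and charge $q$, and $f$ is the metric function of a static background.

| Background | $F$ | $K$ | $V$ |
|---|---|---|---|
| s wave model of [11,12] | $f$ | $\omega$ | $0$ |
| Static, $d+2$ dimensions | $r^df$ | $r^d\omega$ | $r^dU$, with $U=\frac{l(l+d-1)}{r^2}+\mu^2$ |
| Rotating B.T.Z [15] | $r\left(\Lambda r^2-M+\frac{J^2}{4r^2}\right)$ | $r\omega-\frac{lJ}{2r}$ | $\frac{l^2}{r}+\mu^2r$ |
| Kerr–Newman | $r^2-2Mr+a^2+Q^2$ | $(r^2+a^2)\omega-am-qQr$ | $\sigma+\mu^2r^2$ |

In the last line σ is the real angular separation constant.

Passing to ingoing Eddington–Finkelstein coordinates amounts to setting $\psi=e^{-i\int K/F}\chi$. With $x=r-r_h$ and $\hat p=-i\partial_x$, this gives

$$
(\hat pF\hat p-\hat pK-K\hat p+V)\chi=0. \tag{2}
$$

In the s wave model, (2) is $\hat p(f\hat p-2\omega)\chi=0$, whose outgoing factor is the equation studied in [11,12].

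We assume only that $F,K,V$ are real analytic near $x=0$ and that

$$
F(0)=0,\qquad F_1:=F'(0)>0,\qquad K_0:=K(0)\ne0 .
$$

Equation (2) then has a regular ingoing solution, and an outgoing one that behaves like $x^{i\nu_0}$ with $\nu_0=2K_0/F_1$. For a static hole, $\nu_0=\omega/\kappa$.

The vacuum is defined by the modes with positive momentum at the horizon, that is, by those which extend to $\operatorname{Im}x>0$ [16,4]. Their outgoing amplitudes inside and outside the horizon are in the ratio $e^{-\pi\nu_0}$, and the Planck law follows. Our task is to compute this ratio in K.M.M theory.

## 3 K.M.M theory and finite differences

The commutator

$$
[\hat x,\hat p]=i(1+\gamma^2\hat p^2)
$$

is realised on functions of $k\in(-\pi/2\gamma,\pi/2\gamma)$ by $\hat x=i\partial_k$ and $\hat p=\gamma^{-1}\tan\gamma k$. On $\chi(x)=\int e^{ikx}\tilde\chi(k)\,dk$, the operator $\hat x$ acts by multiplication, up to boundary terms proportional to $e^{\pm i\pi x/2\gamma}$. These waves of infinite momentum are the oscillating terms of [11].

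As in [11,12], we deform only the radial pair. We insert this $\hat p$ in (2), keep the ordering, and let $F,K,V$ act by multiplication. Define

$$
Cu(x)=\frac{u(x+\gamma)+u(x-\gamma)}2,\qquad
Du(x)=\frac{u(x+\gamma)-u(x-\gamma)}{2\gamma}.
$$

Then $C=\cos\gamma k$ and $\hat pC=-iD$. The quasi position wave function of [10] is proportional to $C\chi$.

Since $\cos^{-2}\gamma k=1+\gamma^2p^2$, the states with finite $\langle\hat p^2\rangle$ are those of the form $\chi=Cu$ with $u$ square integrable. We take $u$ as the unknown. The same substitution is used to make the tangent lattice derivative local [17]. The quasi position form of (2) is then $Lu=0$, up to oscillating terms, where

$$
L=DFD-i(DKC+CKD)-CVC. \tag{3}
$$

Writing out the shifts gives

$$
4\gamma^2Lu(x)=A_-(x+\gamma)u(x+2\gamma)+A_+(x-\gamma)u(x-2\gamma)-B(x)u(x), \tag{4}
$$

$$
A_\pm=F-\gamma^2V\pm2i\gamma K,\qquad B=2C(F+\gamma^2V).
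$$

Thus $r_*$ in (1) is a zero of the leading coefficient of a three term recurrence.

For holomorphic functions put $u^*(x)=\overline{u(\bar x)}$, so that $A_\pm^*=A_\mp$ and $B^*=B$. Define

$$
\begin{aligned}
j(u,w)&=\frac{A_-(x)\,u^*(x-\gamma)w(x+\gamma)-A_+(x)\,u^*(x+\gamma)w(x-\gamma)}{4i\gamma},\\
W[u,w]&=u(x-\gamma)w(x+\gamma)-u(x+\gamma)w(x-\gamma),\\
\mathcal RZ&=A_-(x)Z(x+\gamma)-A_+(x)Z(x-\gamma).
\end{aligned}
$$

As $\gamma\to0$, $j(u,u)$ tends to the radial Klein–Gordon current $F\operatorname{Im}(\bar uu')-K|u|^2$. Direct substitution of (4) gives three exact identities:

$$
j(u,w)(x+\gamma)-j(u,w)(x-\gamma)=-i\gamma\,[u^*Lw-(Lu)^*w](x), \tag{5}
$$

$$
(A_-W[u,w])(x+\gamma)-(A_+W[u,w])(x-\gamma)=4\gamma^2[uLw-wLu](x), \tag{6}
$$

$$
4\gamma^2\left[L(Zu^*)-Z(Lu)^*\right](x)=\mathcal RZ(x+\gamma)\,u^*(x+2\gamma)-\mathcal RZ(x-\gamma)\,u^*(x-2\gamma). \tag{7}
$$

The last one drives the construction. It turns an ingoing solution $u$ into an outgoing solution $Zu^*$, provided $Z$ solves the two term equation $\mathcal RZ=0$.

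## 4 Application to black hole physics

### 4.1 The vacuum condition

We keep $F,K,V$ fixed and let $\gamma\to0$. A quantity is called *moderate* if it is $O(\gamma^{-n})$ for some $n$, and *negligible* if it is $O(e^{-c/\gamma})$ for some $c>0$. We write $u\simeq w$ when $u-w$ is negligible. On an open set, these bounds are required uniformly on each compact subset.

Let $\Delta$ be the disc $|x|<\rho$, with ρ small and independent of γ. Let $\Delta^+$ be its part with $\operatorname{Im}x>0$. We call $u$ an *in mode* if:

1. $u$ is holomorphic in $\Delta^+$, and is continuous and moderate up to the real axis;
2. $Lu\simeq0$ in $\Delta^+$.

The first requirement is the positive momentum condition of [16,4,11], localised at the horizon. A component with negative $k$ of order $1/\gamma$ would be exponentially large in $\Delta^+$.

The second requirement allows any source $h(x)e^{i\pi x/2\gamma}$ with $h$ moderate. It also allows sources at any positive wave number of order $1/\gamma$. The result will therefore not depend on how the oscillating term is treated.

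### 4.2 The modes

For small γ, $A_-$ has a single simple zero $x_*$ near the origin. Write

$$
x_*=\xi+i\gamma\nu,\qquad A_-=(x-x_*)\,g,\qquad s=\frac{x-\xi}\gamma ,
$$

with ξ and ν real. The function $x_*(\gamma)$ is analytic, and $\overline{x_*(\gamma)}=x_*(-\gamma)$ for real γ. Hence ξ and ν are even and analytic in γ, with $\xi=O(\gamma^2)$ and $\nu=\nu_0+O(\gamma^2)$.

By the maximum principle, $g=F(x)/x+O(\gamma)$ on a fixed disc. So $g^*/g=e^{2i\vartheta}$, where ϑ is holomorphic, of order γ, and real on the real axis. We have

$$
A_-=\gamma(s-i\nu)\,g,\qquad A_+=\gamma(s+i\nu)\,g\,e^{2i\vartheta}. \tag{8}
$$

We need two facts, both proved in the Appendix.

* **(A)** For small ρ there are polynomials φ and λ, depending on γ but uniformly bounded on $|x|\le2\rho$, such that $\phi(0)=1$, $\lambda^*=\lambda$ and, in Δ,
$$
L\phi\simeq0,\qquad \lambda(x+\gamma)-\lambda(x-\gamma)\simeq2\vartheta(x).
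$$
* **(B)** If $Y$ is holomorphic and moderate on a connected open set, and $Y(x+\gamma)\simeq Y(x-\gamma)$ there, then $Y$ is constant up to a negligible error.

The function φ is the ingoing mode. By (5) and (B),

$$
j(\phi,\phi)\simeq-j_0\ \text{ in }\Delta,\qquad j_0:=-j(\phi,\phi)(0)=K_0+O(\gamma). \tag{9}
$$

By (8) and (A), any moderate function $z(s)$ satisfies

$$
\mathcal R\big(e^{i\lambda}z\big)\simeq\gamma\, g\,e^{i\lambda(x+\gamma)}\,\mathcal Tz,\qquad
\mathcal Tz:=(s-i\nu)z(s+1)-(s+i\nu)z(s-1). \tag{10}
$$

The problem is now reduced to that of a linear metric function, with ν in place of $\nu_0$. To solve it, introduce

$$
G(s)=\frac{\Gamma\big(\frac{s+1+i\nu}2\big)}{\Gamma\big(\frac{s+1-i\nu}2\big)},\qquad
E(s)=n_\nu\int_0^{\pi/2}e^{ist}(\sin t)^{-1-i\nu}dt,\qquad
n_\nu=\frac{2^{-i\nu}}{\Gamma(-i\nu)} .
$$

Up to normalisation, $CE$ is the mode of [11]. The integral converges for $0<\operatorname{Im}\nu<1$. It is continued to real $\nu\neq0$ by replacing $e^{ist}$ with $e^{ist}-\cos t$ and adding $i/\nu$ to the integral. The next two formulas are derived in the convergent range and then continued.

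The functional equation of Γ gives the first relation below, and an exact derivative gives the second:

$$
\mathcal T[G(\pm s)]=0,\qquad
\mathcal TE=2n_\nu\int_0^{\pi/2}\frac{d}{dt}\Big[e^{ist}(\sin t)^{-i\nu}\Big]dt=2n_\nu e^{i\pi s/2}. \tag{11}
$$

For $\pm\operatorname{Re}s\ge0$, deform the path in $E$ to the half lines $t=\pm i\tau$ and $t=\pi/2\pm i\tau$, with $\tau>0$. On the first half line,

$$
(\sin t)^{-1-i\nu}dt=e^{\pm\pi\nu/2}(\sinh\tau)^{-1-i\nu}d\tau .
$$

The variable $e^{-2\tau}$ turns the resulting integral into a Beta function:

$$
n_\nu\int_0^\infty e^{\mp s\tau}(\sinh\tau)^{-1-i\nu}d\tau=G(\pm s).
$$

Including the second half line, we obtain

$$
E(s)=e^{\pm\pi\nu/2}G(\pm s)\mp in_\nu e^{i\pi s/2}H(\pm s),\qquad
H(s)=\int_0^\infty\frac{e^{-s\tau}\,d\tau}{(\cosh\tau)^{1+i\nu}} . \tag{12}
$$

On $\operatorname{Re}s\ge0$ we have $|H|\le\pi/2$. There $G$ has no zero or pole and $G\sim(s/2)^{i\nu}$, so $G$ and $1/G$ are bounded. Consequently $E$ is bounded for $\operatorname{Im}s\ge0$, and $1/E$ is bounded for large $\operatorname{Im}s$. We also have $G^*G=1$.

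We can now define the modes:

$$
\phi_\pm=\phi^*e^{i\lambda}G(\pm s)\quad(\pm\operatorname{Re}x>0),\qquad
u_{\rm in}=\phi^*e^{i\lambda}E(s). \tag{13}
$$

For $Z=e^{i\lambda}G(\pm s)$, equations (10) and (11) give $\mathcal RZ\simeq0$, and also $Z^*Z=1$. Inserting these relations in (7) and in the definition of $j$ yields

$$
L\phi_\pm\simeq0,\qquad j(\phi_\pm,\phi)\simeq0,\qquad j(\phi_\pm,\phi_\pm)\simeq-j(\phi,\phi)\simeq j_0 . \tag{14}
$$

So $\phi_+$ is the outgoing wave outside the horizon and $\phi_-$ is its partner inside. They carry the same current.

For $Z=e^{i\lambda}E$, the same equations show that $Lu_{\rm in}$ is a moderate multiple of $e^{i\pi s/2}$, up to a negligible term. Hence $u_{\rm in}$ is an in mode. By (12),

$$
u_{\rm in}=e^{\pm\pi\nu/2}\phi_\pm\mp in_\nu\,\phi^*e^{i\lambda}H(\pm s)\,e^{i\pi s/2}. \tag{15}
$$

This mode is smooth and uniformly bounded across the horizon. For real $s$, one has $|H(|s|)|\le1/|s|$. Thus $u_{\rm in}$ takes the usual form, proportional to $|x-\xi|^{i\nu}$, when $|s|$ is large. The non locality zone is a layer of width $O(\gamma)$ on both sides of $r=\operatorname{Re}r_*$.

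### 4.3 The spectrum

We first show that every in mode has the same outgoing content as $u_{\rm in}$. Let $u$ be an in mode and put $Z=e^{i\lambda}E$. In $\Delta^+$ we have $\mathcal RZ\simeq0$, and so (9) gives

$$
A_-W[\phi,u_{\rm in}]\simeq4i\gamma j_0\,Z(x-\gamma).
$$

Therefore $1/W[\phi,u_{\rm in}]$ is moderate in $\Delta^+$, and so are the holomorphic functions

$$
h_1=\frac{W[\phi,u]}{W[\phi,u_{\rm in}]},\qquad h_2=\frac{W[u,u_{\rm in}]}{W[\phi,u_{\rm in}]} .
$$

By (6), the three Wronskians obey the same two term recurrence up to negligible errors. Its coefficients stay away from zero on compact subsets of $\Delta^+$. Hence $h_i(x+\gamma)\simeq h_i(x-\gamma)$, and by (B) the $h_i$ may be replaced by constants. Cramer's rule gives $u(x+\gamma)=h_1u_{\rm in}(x+\gamma)+h_2\phi(x+\gamma)$, so that

$$
u\simeq h_1u_{\rm in}+h_2\phi\quad\text{in }\Delta^+. \tag{16}
$$

On the real axis, $u$ also contains oscillations at the cutoff scale. We extract its outgoing amplitudes by projecting on $\phi_\pm$ with the current and averaging over many minimal lengths:

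$$
\alpha_\pm=\frac1{j_0}\sqrt{\frac{\epsilon}{\pi\gamma}}\int_{-\rho/4}^{\rho/4}e^{-\epsilon y^2/\gamma}\;j(\phi_\pm,u)\big(\pm\tfrac\rho2+y\big)\,dy .
$$

Here ε is any sufficiently small positive constant.

Subtract the constant $h_1e^{\pm\pi\nu/2}j_0$ from $j(\phi_\pm,u)$, and move the path to the other three sides of a rectangle of height $\rho/8$. On the vertical sides the Gaussian is negligible and the difference is moderate. On the top side the difference is $O(e^{-c/\gamma})$, by (14)–(16), while the Gaussian is at most $e^{\epsilon\rho^2/64\gamma}$. For $\epsilon<64c/\rho^2$ the integral of the difference is therefore negligible, and $\alpha_\pm\simeq h_1e^{\pm\pi\nu/2}$.

We have proved the main result. *In modes exist, and every in mode satisfies*

$$
\boxed{\ \alpha_-=e^{-\pi\nu}\alpha_++O(e^{-c/\gamma}),\qquad \nu=\frac{\operatorname{Im}r_*}{\gamma}\ } \tag{17}
$$

The passage to particle numbers is the standard one [16,4]. Take $K_0>0$. The waves $\phi_+$ and $\phi_-$ have equal currents and travel in opposite directions, so they have opposite Klein–Gordon charges, which we normalise to ±1. Reversing the sign of $K$ conjugates $L$ and reverses ν. The normalised in mode, and the conjugate of the in mode for $-K$, thus have the outgoing content

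$$
\frac{\phi_++e^{-\pi\nu}\phi_-}{\sqrt{1-e^{-2\pi\nu}}},\qquad
\frac{e^{-\pi\nu}\phi_++\phi_-}{\sqrt{1-e^{-2\pi\nu}}} .
$$

They are orthogonal and have charges +1 and −1. If $\hat a_1$ and $\hat a_2^\dagger$ are their coefficients in the field, the annihilation operator of $\phi_+$ is

$$
\hat b=\frac{\hat a_1+e^{-\pi\nu}\hat a_2^\dagger}{\sqrt{1-e^{-2\pi\nu}}}. \tag{18}
$$

In the state annihilated by $\hat a_1$ and $\hat a_2$, the mean of $\hat b^\dagger\hat b$ is (1). For $K_0<0$ the charges are exchanged and $|\nu|$ replaces ν.

### 4.4 Consequences

**The series for ν converges**, since ν is analytic in γ². For a static hole, (1) becomes $f(r_*)-\gamma^2U(r_*)=2i\gamma\omega$. Inverting this relation gives

$$
\nu=\frac\omega\kappa\left[1+\gamma^2\Big(\frac U{f'}\Big)'-\frac23\,\gamma^2\omega^2\,\frac{3f''^2-f'f'''}{f'^4}+O(\gamma^4)\right]_{r=r_h}.
$$

All corrections vanish when $f$ is linear and $U=0$, which is why none appears in [11].

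**The eikonal exponent receives no correction at any order.** Let $p_1,p_2$ be the ingoing and outgoing roots of $Fp^2-2Kp+V=0$, and put $k_i=\gamma^{-1}\arctan\gamma p_i$. Then $e^{2i\gamma(k_1+k_2)}=A_+/A_-$, and $k_1$ is holomorphic at the horizon. On a small fixed circle around it,

$$
\oint k_2\,dx=\frac1{2i\gamma}\oint\log\frac{A_+}{A_-}\,dx=\frac{\pi}{\gamma}(x_*-\bar x_*)=2\pi i\nu .
$$

Contour formulas of this kind are used in [7,8] as semiclassical approximations. By (17), this one is exact in K.M.M theory up to exponentially small terms.

## 5 Schwarzschild geometry

### 5.1 The exact s wave

For $f=x/(x+2M)$, the s wave model has $r_*=2M/(1-2i\gamma\omega)$, and

$$
\nu=\frac{4M\omega}{1+4\gamma^2\omega^2},\qquad
\xi=-\frac{8M\gamma^2\omega^2}{1+4\gamma^2\omega^2},\qquad
\vartheta=\arctan2\gamma\omega .
$$

The choice $\phi=1$, $\lambda=\vartheta x/\gamma$ satisfies (A) with no error, and (14) holds exactly with $j_0=\omega$.

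The result can be checked in the momentum representation. There the equation $\hat x(\hat p-2\omega)\chi=4M\omega\chi$ is of first order in $k$. For $\omega>0$, its solution without negative momenta is

$$
\tilde\chi(k)=\cos(\gamma k)\,e^{-ik\xi}\,[\sin(\gamma k-\vartheta)]^{-1-i\nu},\qquad\vartheta<\gamma k<\pi/2,
$$

and it vanishes for $\gamma k<\vartheta$. The corresponding $u$ is proportional to $u_{\rm in}$, with the upper limit in $E$ changed to $\pi/2-\vartheta$. This changes only the oscillating term of (12). Hence, for every γ and every $\omega>0$,

$$
N(\omega)=\left[\exp\Big(\frac{8\pi M\omega}{1+4\gamma^2\omega^2}\Big)-1\right]^{-1}. \tag{19}
$$

The exponent reaches its maximum, $2\pi M/\gamma$, at $\omega=1/2\gamma$. At higher frequencies $r_*$ moves towards the singularity, and we do not give (19) a physical interpretation there. The power carried by the lower frequencies is

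$$
\int_0^{1/2\gamma}\frac{\omega N\,d\omega}{2\pi}=\frac1{768\pi M^2}\left[1+\frac{\gamma^2}{10M^2}+O\Big(\frac{\gamma^4}{M^4}\Big)\right].
$$

### 5.2 The expansion of the modes

Reference [12] represents $\hat x$ by $x+\gamma\tan\gamma k=C^{-i}xC^{i}$. Its wave function is therefore $C^{1-i}\phi_+$. With $p_0=2\omega/f$, expansion of the exact mode gives, up to a constant,

$$
\log\big(C^{1-i}\phi_+\big)=i\!\int\! p_0\,dx+\gamma^2\Big[-\frac i3\!\int\! p_0^3\,dx-\frac i6p_0'+\frac{1-i}2\,(ip_0'-p_0^2)\Big]+\dots
$$

This reproduces the five second order coefficient functions $a,\dots,e$ of [12].

To decide convergence, fix $x>0$. With $\Psi=\Gamma'/\Gamma$,

$$
\partial_x\log\phi_+=\frac{i\vartheta}\gamma+\frac{\Psi(z_+)-\Psi(z_-)}{2\gamma},\qquad
z_\pm=\frac12+\frac{x-x_*(\mp\gamma)}{2\gamma}. \tag{20}
$$

This is meromorphic in γ on a punctured disc. Stirling's series gives it an asymptotic power series in the sector $|\arg\gamma|<3\pi/4$, with $n$-th remainder bounded by $c_0^{\,n+1}n!\,|\gamma|^n$. By Watson's theorem [18], such bounds in a sector wider than π imply that the function is the Borel sum of its series.

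If the series converged, (20) would therefore be holomorphic at $\gamma=0$. But (20) has poles where $z_+=-n$, at $\gamma\sim-x/2n$, and these accumulate at the origin. They do not cancel, because $z_+-z_-=i\nu\to i\nu_0$ is not an integer. *The series thus diverges at every $x>0$, and its Borel sum is the exact expression (20).*

The same holds for the quasi position wave function $C^2\phi_+$. Indeed, by $\mathcal R\phi_+=0$, the ratio $C^2\phi_+/\phi_+$ is holomorphic at $\gamma=0$ and equals 1 there.

### 5.3 Angular momentum, mass, rotation and charge

For the full Kerr–Newman radial equation, (1) is quadratic in $r_*$. With $z=1-\gamma^2\mu^2-2i\gamma\omega$,

$$
r_*=\frac{M-i\gamma qQ+\sqrt{(M-i\gamma qQ)^2-z\,[a^2+Q^2-\gamma^2\sigma-2i\gamma a(a\omega-m)]}}{z}.
$$

For Schwarzschild, $\sigma=l(l+1)$ and this reduces to

$$
r_*=\frac{M+\sqrt{M^2+\gamma^2l(l+1)z}}{z}.
$$

The massless four dimensional s wave therefore has the same exponent as (19). The dependence of ν on $l$ begins at order γ⁴.

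## 6 B.T.Z geometry

In the s wave model, $f=\Lambda r^2-M$ and $r_*=\sqrt{(M+2i\gamma\omega)/\Lambda}$. Here $\phi=1$ and $g=\Lambda(r+r_*)$. The equation for $e^{i\lambda}$ is solved exactly by a second Gamma ratio, which gives

$$
\phi_+=\frac{G\big((r-\operatorname{Re}r_*)/\gamma\big)}{G\big((r+\operatorname{Re}r_*)/\gamma\big)},\qquad
u_{\rm in}=\frac{E\big((r-\operatorname{Re}r_*)/\gamma\big)}{G\big((r+\operatorname{Re}r_*)/\gamma\big)} .
$$

For $\omega>0$ the exponent is

$$
\nu=\frac1\gamma\left[\frac{\sqrt{M^2+4\gamma^2\omega^2}-M}{2\Lambda}\right]^{1/2}
=\frac{\omega}{\sqrt{M\Lambda}}\Big(1-\frac{\gamma^2\omega^2}{2M^2}+\dots\Big).
$$

For a rotating hole with $\sqrt\Lambda\,|J|<M$ and any partial wave, (1) becomes

$$
\Lambda r_*^2-(M+\gamma^2\mu^2+2i\gamma\omega)+\frac{(J+2i\gamma l)^2}{4r_*^2}=0 .
$$

This is the horizon equation of a B.T.Z black hole with complex mass and spin. Its outer root gives

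$$
2\pi\nu=\frac{\pi}{\gamma\sqrt\Lambda}\sum_\pm\operatorname{Im}\sqrt{M\pm\sqrt\Lambda J+\gamma^2\mu^2+2i\gamma(\omega\pm\sqrt\Lambda\,l)} .
$$

In units $8G=1$ the entropy is $S(M,J)=4\pi r_h$. For a massless field the exponent is then

$$
2\pi\nu=\frac1{2\gamma}\operatorname{Im}S(M+2i\gamma\omega,\;J+2i\gamma l).
$$

The minimal length replaces the usual exponent $\omega\,\partial_MS+l\,\partial_JS$ by a finite difference with imaginary step.

## 7 Conclusion

To all orders in the minimal length, pair creation at a non-extremal analytic horizon is fixed by one complex zero of $F-\gamma^2V-2i\gamma K$. The modes are regular through the horizon. The spectrum generally departs from the Planck law at order γ², and its exponent has a convergent expansion even when the modes do not.

These statements have a definite scope. The background is fixed, and only the radial variables are deformed, in the advanced time frame. Rescaling χ by a real function of $r$ before the deformation changes $F,K,V$ and hence the model; formula (1) applies to each such choice. In the general result the frequency and quantum numbers are held fixed as $\gamma\to0$. The number $N$ counts quanta leaving the horizon region, and we have not computed grey body factors.

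The state of the modes that enter at infinite momentum is assumed to be the vacuum, as in [11]. We have not derived this from a collapse. However, (18) shows that (1) is a lower bound in every state with $\langle\hat a_1\hat a_2\rangle=0$. If those modes are quantised canonically, a shutdown of the flux such as that of [13] requires them to enter already correlated in pairs.

## Appendix

**Proof of (A).** We truncate Taylor series at an order proportional to $1/\gamma$, a standard way to obtain exponentially small remainders. A different use of Gamma functions for uniform asymptotics of difference equations with small step can be found in [19].

Let $F,K,V$ and $\vartheta/\gamma$ be holomorphic and uniformly bounded on $|x|<R_0$. Take $R\le R_0/4$ and $\delta\le1$, and put $P=\lfloor\delta R/\gamma\rfloor$. The norm $\|h\|=\sum|h_n|R^n$ is submultiplicative. Until $R$ and δ are fixed, the constants in $O(\cdot)$ are independent of $R,\delta,\gamma$.

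Replace $F,K,V$ by their Taylor polynomials of degree $P$. This changes them by $O(4^{-P})$ on $|x|\le R$. For bounded φ, it changes $L\phi$ by a negligible amount on $|x|\le R/2$.

On polynomials of degree at most $2P$ we have $\|\gamma\partial\|\le2\delta$. Write $D=\Sigma\,\partial$, where $\Sigma=\sinh(\gamma\partial)/(\gamma\partial)$. Then $\Sigma-1$ and $C-1$ have norm $O(\delta^2)$.

For $w$ of degree at most $P$, put $[w]=\sum n^2|w_n|R^{n-1}$. Comparing coefficients gives

$$
\|w'\|\le[w],\qquad\|xw''\|\le[w],\qquad[\gamma w']\le\delta[w].
$$

The last inequality implies $[(\Sigma-1)w]=O(\delta^2)[w]$. If $w(0)=0$, we also have $\|w\|\le R[w]$.

The functions $F'-F_1$, $F/x-F_1$ and $K-K_0$ have norm $O(R)$. For $w(0)=0$, the three terms of (3) therefore satisfy, in norm,

$$
\begin{aligned}
DFDw&=\Sigma\big\{F'(\Sigma w)'+(F/x)\,x(\Sigma w)''\big\}=F_1(w'+xw'')+O(R+\delta^2)[w],\\
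(DKC+CKD)w&=\Sigma\big\{K'Cw+KCw'\big\}+CK\Sigma w'=2K_0w'+O(R+\delta^2)[w],\\
CVCw&=O(R)[w].
\end{aligned}
$$

Hence $\|(L-L_0)w\|=O(R+\delta^2)[w]$, where

$$
L_0x^n=n(F_1n-2iK_0)\,x^{n-1}.
$$

The operator $L_0$ maps the polynomials of degree at most $P$ with $w(0)=0$ bijectively onto the polynomials of degree less than $P$, and $\|L_0w\|\ge F_1[w]$.

Let Π denote truncation to degree less than $P$. Fix $R$ and δ so small that $\|(L-L_0)w\|\le\frac12F_1[w]$ and $\|\Sigma-1\|\le\frac12$. The function $L1=-i\Sigma K'-CV$ has bounded norm. A Neumann series thus solves $\Pi L(1+w)=0$ with $[w]=O(1)$.

Put $\phi=1+w$. Then $\|\phi\|$ and $\|L\phi\|$ are bounded, and $L\phi$ contains no power of $x$ below $P$. Hence $L\phi=O(2^{-P})$ on $|x|\le\rho:=R/2$, which is negligible.

Finally, let $\vartheta_P$ be the Taylor polynomial of ϑ of degree $P$, and put

$$
\lambda(x)=\frac1\gamma\int_0^x\Sigma^{-1}\vartheta_P .
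$$

This polynomial has real coefficients and bounded norm. It satisfies $D\lambda=\vartheta_P/\gamma$, that is, $\lambda(x+\gamma)-\lambda(x-\gamma)=2\vartheta_P\simeq2\vartheta$. ∎

**Proof of (B).** Let $x$ range over a compact subset of the domain, and take a small $\eta>0$ independent of γ. Integrating around the rectangle $|\operatorname{Re}(y-x)|\le\gamma$, $|\operatorname{Im}(y-x)|\le\eta$ gives

$$
Y'(x)=\frac1{2\pi i}\Big(\frac\pi{2\gamma}\Big)^2\oint\frac{Y(y)\,dy}{\sin^2\big(\pi(y-x)/2\gamma\big)} .
$$

On both vertical sides, $y=x\pm\gamma+it$, the denominator equals $\cosh^2(\pi t/2\gamma)$. These sides therefore combine into an integral of $Y(x+\gamma+it)-Y(x-\gamma+it)$, which is negligible. On the horizontal sides the modulus of the denominator is at least $\sinh^2(\pi\eta/2\gamma)$, while $Y$ is moderate. So $Y'\simeq0$, and integration along paths in the domain proves the claim. ∎
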